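\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand\m{\mathfrak{m}}
\renewcommand\div{\mathop{\rm div}\nolimits}
\newcommand\Sel{\mathop{\rm Sel}\nolimits}
\newcommand\Gal{\mathop{\rm Gal}\nolimits}
\newcommand\Norm{\mathop{\rm Norm}\nolimits}
\newcommand\Pic{\mathop{\rm Pic}\nolimits}
\newcommand\Br{\mathop{\rm Br}\nolimits}
\newcommand\inv{\mathop{\rm inv}\nolimits}
\newcommand\Pf{\mathop{\rm Pf}\nolimits}
\renewcommand\H{{\rm H}}
\renewcommand\P{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
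\newcommand\F{\mathbb{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cG{\mathcal{G}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cO{\mathcal{O}}
\newcommand\kb{\bar{k}}
\newcommand\Lb{\bar{L}}
\newcommand\nr{{\rm nr}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\be{\mathbf{e}}

\begin{document}

\title{The Cassels--Tate pairing for cyclic covers of~$\P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Jacobian of a curve $y^p=f(x)$ over a number field containing a primitive $p$-th root of unity~$\zeta$, and suppose that the curve has a divisor class of degree one everywhere locally. We express the Cassels--Tate pairing on the $(1-\zeta)$-Selmer group of~$J$ through Hilbert symbols on the explicit Selmer group of Stoll and van Luijk. For $p=2$ this extends Cassels' method from elliptic curves to hyperelliptic curves of every genus~$g$. The global step is to split one quadratic form of rank $2g+3$, and neither a rational Weierstrass point nor a rational point on a Kummer variety is needed. For odd~$p$ the global step is one cyclic norm equation. We also prove that, for abelian varieties of fixed dimension over a fixed number field and for fixed~$n$, the pairing on $n$-Selmer groups can be computed from descent data in polynomial time with a factoring oracle.
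\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be the Jacobian of a curve~$C$ over a number field~$k$, and let $\phi\colon J\to J$ be an isogeny. The exact sequence
\[ 0\to J(k)/\phi J(k)\to \Sel^\phi(J,k)\to \Sha(J)[\phi]\to 0 \]
shows that the Selmer group overestimates the rank of~$J(k)$ whenever $\Sha(J)[\phi]\neq0$. The usual remedy is to compute the Cassels--Tate pairing $\langle\ ,\ \rangle$ on $\Sel^\phi(J,k)$. For the isogenies considered below, its kernel is the image of $\Sel^{\phi^2}(J,k)$ (see \cite[Thm.~1.3]{MS}), so it gives the same rank bound as a second descent. The difficulty is that the definition of the pairing uses the vanishing of $\H^3(k,\kb^*)$, and a cochain that exhibits this vanishing is hard to find.

For the $2$-Selmer group of an elliptic curve, Cassels~\cite{Cassels} found a formula in terms of Hilbert symbols (see also~\cite{FSS}). It requires a point on a conic over the field of definition of each $2$-torsion point. Donnelly~\cite{Donnelly} and Fisher~\cite{Fisher} showed that conics over~$k$ suffice. For $3$-isogenies and $3$-Selmer groups of elliptic curves one solves norm equations instead \cite{vBF,FN}. Stoll and van Luijk~\cite{SvL} introduced an explicit form of the Selmer group for cyclic covers of~$\P^1$, and expressed the hope that it would allow Cassels' method to be extended to genus two. Yan~\cite{Yan} has since treated curves of genus two with rational Weierstrass points. Fisher and Yan~\cite{FY} gave a very practical method for general curves of genus two. It depends on rational points on twisted Kummer surfaces, which need not exist, and they leave higher genus open. Shukla~\cite{Shukla} gave an algorithm, based on the Albanese--Albanese definition of the pairing, for hyperelliptic curves with a rational Weierstrass point.

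In this paper we give formulas of Cassels' kind for all the curves considered in~\cite{SvL} over number fields. So let $p$ be a prime, suppose that $k$ contains a primitive $p$-th root of unity~$\zeta$, and let $C$ be the smooth projective curve, of genus $g\geq1$, given by
\[ y^p=f(x)=c\prod_{\omega\in\Omega}(x-\omega)^{a_\omega},\qquad 1\le a_\omega<p,\quad p\mid\deg f .\]
As in~\cite{SvL}, we assume that $C$ has a $k_v$-rational divisor class of degree~$1$ for every place~$v$. This is automatic if $g\not\equiv1\pmod p$, and in particular in genus two. Let $\zeta$ act by $(x,y)\mapsto(x,\zeta y)$, and put $\phi=1-\zeta$ and $\psi=-\sum_{i=1}^{p-1}i\zeta^i$. Put $d=\#\Omega$, $f_0=\prod_\omega(x-\omega)$ and $L=k[T]/f_0(T)$, and write $N(u)=\prod_\omega u(\omega)^{a_\omega}$ for $u\in L$. Then \cite[Thm.~1.1]{SvL} identifies $\Sel^\phi(J,k)$ with a subgroup of $\Gamma/\chi(L^*)\iota(k^*)$, where
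\[ \Gamma=\{(\alpha,m)\in L^*\times k^* \mid N(\alpha)=m^p\},\qquad \chi(u)=(u^p,N(u)),\qquad \iota(t)=(t,t^{\frac1p\deg f}). \]

Let $\m$ be the polar divisor of~$x$. A divisor $D=\sum n_PP$ is \emph{good} if it avoids $\m$ and the ramification points. If moreover $p\mid\deg D$, we put
\[ (x-T,\gamma y)(D)=\Big(\prod_P(x(P)-T)^{n_P},\ c^{-\frac1p\deg D}\prod_Py(P)^{n_P}\Big). \]
A \emph{solution} for $(\alpha,m)$ over a field $K\supset k$ is a pair $(D,\rho)$, where $D$ is a good $K$-rational divisor of degree divisible by~$2p$ and $\rho\in(L\otimes K)^*$, such that
\[ (\alpha,m)=(x-T,\gamma y)(D)\,\chi(\rho). \]
If there is a solution, then there is one with $\deg D=0$. We call $(\alpha,m)$ \emph{adapted} if it has a solution over every~$k_v$. The Selmer elements with an adapted representative form a subgroup of index $1$ or~$p$, and the values $\langle a,b\rangle$ with $a$ in this subgroup determine the whole pairing (Proposition~\ref{adapted}). For $s\in L_v^*=(L\otimes k_v)^*$ and $\beta\in L^*$, let $(s,\beta)_v\in\frac1p\Z/\Z$ be the sum of the Hilbert symbols at the places of~$L$ above~$v$, weighted by the multiplicities~$a_\omega$.

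Suppose first that $p=2$, so that $\deg f=2g+2$. Let $\ell(u)$ be the coefficient of $T^{2g+1}$ in $u\in L$. On the $k$-vector space $V=L\oplus k^2$ define the quadratic forms
\[ B_0(u,z_1,z_2)=\ell(\alpha u^2),\qquad B_1(u,z_1,z_2)=\ell(\alpha Tu^2)-z_1^2+cz_2^2 .\]
Then $q=B_1-TB_0$ is a quadratic form of rank $2g+3$ over~$L$. We also write $q$ for the associated bilinear form. To a solution over~$K$ with $\deg D=0$ we attach the subspace
\[ \Pi(D,\rho)=\big\{\big(h(T,0)/\rho,\ z_1(h),\ z_2(h)\big)\ \big|\ h\in\H^0(C_K,D+g\m)\big\}\subset V\otimes K, \]
where $z_1(h)\pm z_2(h)\sqrt c$ is the value of $h/x^g$ at the point of~$\m$ with $y/x^{g+1}=\pm\sqrt c$. It has dimension $g+1$.

\begin{thm}\label{thmtwo}
Let $p=2$, and let $a\in\Sel^2(J,k)$ be represented by an adapted pair $(\alpha,m)$. There are $\lambda_0,\dots,\lambda_g\in V\otimes L$ that span a totally isotropic subspace for~$q$ and are independent modulo the radical of~$q$. For each place~$v$ choose a solution $(D_v,\rho_v)$ over~$k_v$ with $\deg D_v=0$ and a basis $w_{v,0},\dots,w_{v,g}$ of $\Pi(D_v,\rho_v)$, and put
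\[ s_v=\det\big(q(\lambda_i,w_{v,j})\big)_{i,j}\in L_v .\]
The choices can be made so that all $s_v$ are invertible. For any such choices and any $b\in\Sel^2(J,k)$, represented by $(\beta,m')\in\Gamma$, we have
\[ \langle a,b\rangle=\sum_v(s_v,\beta)_v .\]
\end{thm}

Remark~\ref{finite} lists the places that can contribute. For odd~$p$, the quadratic form is replaced by a norm equation. Call a finite place \emph{good} if $f_0$ is integral there and $p$, $c$ and the discriminant of~$f_0$ are units. We write $k_v^\nr$ for the maximal unramified extension of~$k_v$.

\begin{thm}\label{thmodd}
Let $p$ be odd, and let $a,b\in\Sel^\phi(J,k)$ be represented by $(\alpha,m)$ and $(\beta,m')$, with $(\alpha,m)$ adapted. Let $S$ be a finite set of places outside which all places are good and $\alpha,\beta$ are units. Let $n\geq\max\{2d,\,2g+p+1\}$ be a multiple of~$2p$.
\begin{enumerate}[\rm(1)]
\item There are $\rho\in L^*$ and a monic separable $U\in\cO_S[x]$ of degree~$n$ with $\alpha=U(T)\rho^p$, such that for every~$v$ the zero divisor of~$U$ on~$\P^1$ is the image of an effective divisor $D_v$ on~$C$ of the following kind. For $v\in S$, the pair $(D_v,\rho)$ is a solution over~$k_v$. For $v\notin S$, the divisor $D_v$ is defined over~$k_v^\nr$.
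\item For any such~$U$, the equation $\prod_{i=0}^{p-1}z(x,\zeta^iy)=T-x$ has a solution $z$ in the algebra $L[x,y]/(U(x),\,y^p-f(x))$.
\item For any such $U$, $D_v$ and~$z$, we have
\[ \langle a,b\rangle=\sum_v\big(z(\psi D_v),\beta\big)_v .\]
\end{enumerate}
\end{thm}

Here $z$ is evaluated multiplicatively on divisors. For $v\notin S$, the symbol $(s,\beta)_v$ depends only on the valuations of~$s$ modulo~$p$, and the term at~$v$ is to be read in this sense.

Neither theorem uses the splitting field of~$f$ or a projective model of a covering of~$J$. All the algebras that occur have dimension polynomial in~$g$. Like Cassels' method, however, both require an equation to be solved over a number field that varies with the curve. Our last result shows that in fixed dimension this can be avoided, as Donnelly and Fisher avoid it for $2$-Selmer groups of elliptic curves. It holds for all abelian varieties.

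\begin{thm}\label{thmpoly}
Fix any number field~$k$ and positive integers $g$ and~$n$. There is a probabilistic polynomial time algorithm, with an oracle for factoring integers, that does the following. Given the descent data of $a\in\Sel^n(A,k)$ and $b\in\Sel^n(A^\vee,k)$, where $A$ is an abelian variety of dimension~$g$ over~$k$, it computes $\langle a,b\rangle$.
\end{thm}

The descent data consist of the Galois module $A[n^2]$, cocycles for $a$ and~$b$, and local lifts of~$a$ at the bad places; see Section~\ref{poly}. The theorem says nothing about the cost of the first descent. Its proof uses the norm residue theorem and gives no explicit constants.

Several ingredients come from earlier work. The generalized Jacobian was brought into descent on cyclic covers by Poonen and Schaefer~\cite{PSch}; see also Creutz~\cite{Creutz}. The relation between $2$-coverings and linear spaces on pencils of quadrics goes back to Reid and Donagi. Arithmetic versions, including ones for generalized Jacobians, are in \cite{Wang,BGW}, and Laga and Thorne~\cite{LT} describe Kummer varieties by spinors. Comparing a global lift of a cocycle with local lifts is the method of~\cite{vBF}. The effect of a twist on the pairing was studied by Smith and by Morgan~\cite{Morgan}. The new points here are that the determinant~$s_v$ defines the next covering, that an adapted Selmer element is a sum of points on twists of~$C$ by unramified characters, and that the global cochain can be found efficiently.

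Section~\ref{notation} collects notation and known facts. In Section~\ref{explicit} we enlarge $J[\phi^2]$ so that Selmer elements can be lifted globally, and express the pairing in terms of such a lift. Sections~\ref{two} and~\ref{odd} construct the lift for $p=2$ and for odd~$p$. Section~\ref{poly} proves Theorem~\ref{thmpoly}.

\section{Notation}\label{notation}

We write $G_K$ for the absolute Galois group of a field~$K$, and $\partial$ for the coboundary map on cochains. Put $\Lb=L\otimes\kb=\prod_\omega\kb$, and let $M$ be the kernel of~$N$ on $\mu_p(\Lb)$. It has order $p^{d-1}$. Kummer theory gives $\H^1(K,\mu_p(\Lb))=(L\otimes K)^*/(L\otimes K)^{*p}$. On $\mu_p(\Lb)$ we have the pairing
\[ \{\eta,\eta'\}=\prod_\omega\eta_\omega^{\,a_\omega\log_\zeta\eta'_\omega}\in\mu_p .\]
We normalize $(s,\beta)_v$ to be the invariant of the cup product of the classes of $s$ and~$\beta$ under this pairing.

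Let $W_\omega=(\omega,0)$, and write $h(W)=(h(W_\omega))_\omega\in\Lb$ for a function~$h$. For a good divisor $D=\sum n_PP$ put $U_D=\prod_P(x-x(P))^{n_P}$. Let $J_\m$ be the generalized Jacobian with modulus~$\m$. It is a semi-abelian variety with an action of $\Z[\zeta]$. In the group ring $\Z[\mu_p]$ we have $\phi\psi=p-\sum_i\zeta^i$, so $\phi\psi=p$ on~$J_\m$. We use the following facts from \cite[Sections 3 and~6]{PSch} and \cite[Sections 4 and~5]{SvL}.
\begin{enumerate}[(a)]
\item Every point of $J_\m(K)$ is represented by a good $K$-rational divisor. Under our assumption on~$C$, every point of $J(k_v)$ is represented by a good $k_v$-rational divisor.
\item If $\div(h)$ is good, then $(x-T,\gamma y)(\div h)=\chi(h(W))\,\iota(h(\m))^{-1}$.
\item There is an isomorphism $\epsilon\colon J_\m[\phi]\to M$ such that $\epsilon(\psi D)=(x-T)(D)/h(W)$ whenever $D$ is good, $pD=\div(h)$, and $h$ is $1$ on~$\m$.
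\item Let $(\alpha,m)\in\Gamma$, and choose $\theta\in\Lb^*$ with $\chi(\theta)=(\alpha,m)$. The corresponding element of $\H^1(k,J[\phi])$ is the image of the cocycle
\[ \ba\colon G_k\to J_\m[\phi],\qquad \ba_\sigma=\epsilon^{-1}(\sigma\theta/\theta). \]
Under this identification, the connecting map on $J(k_v)$ is $(x-T,\gamma y)$.
\end{enumerate}
Whenever $(\alpha,m)$ is given, we fix $\theta$ and~$\ba$ as in~(d).

We use the Weil pairing definition of the Cassels--Tate pairing \cite[Section~12.2]{PSt}. Let $A$ be an abelian variety, and let $\ba,\bb$ be cocycles representing $a\in\Sel^n(A,k)$ and $b\in\Sel^n(A^\vee,k)$. Choose a cochain $\ba'$ with values in $A[n^2]$ such that $n\ba'=\ba$, and a $2$-cochain $\be$ with values in~$\kb^*$ such that $\partial\be=\partial\ba'\cup\bb$. For each~$v$ choose $R_v\in A(\kb_v)$ with $\partial(nR_v)=\ba$ on~$G_{k_v}$. Then
\begin{equation}\label{defCT}
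\langle a,b\rangle=\sum_v\inv_v\big((\ba'-\partial R_v)\cup\bb-\be\big).
\end{equation}
On $J[p]$ we normalize the Weil pairing by $e_p(D_1,D_2)=h_2(D_1)/h_1(D_2)$, where $\div(h_i)=pD_i$. The opposite convention changes the sign of $\langle\ ,\ \rangle$.

\section{Making the pairing explicit}\label{explicit}

Call a function on~$C$ \emph{monic} if its expansion in $1/x$ has leading coefficient~$1$ at every point of~$\m$. Consider formal sums of degree zero of points of $C(\kb)$, with rational coefficients at the points of~$\m$ and integral coefficients elsewhere. Let $\cP$ be the group of these sums modulo divisors of monic functions. We use the same letter for the analogous group over~$\kb_v$.

By weak approximation, every class has a representative avoiding the ramification points, and the classes with integral coefficients form the subgroup $J_\m(\kb)$. The element $\sum_i\zeta^i$ sends each formal sum to the divisor of a monic function of~$x$, so $\cP$ is a $\Z[\zeta]$-module. The quotient $\cP/J_\m(\kb)$ is isomorphic to $\Q(\zeta)/\Z[\zeta]$. Hence $\phi$ is surjective on~$\cP$, with kernel of order~$p^d$. For a divisor $D$ of any degree, let $[D]\in\cP$ be the class of $D-\frac1p(\deg D)\m$.

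Let $D$ be good, and let $Q\in\cP$ satisfy $\phi Q=[D]$. Choose a representative $E$ of~$Q$ avoiding the ramification points, write
\begin{equation}\label{defh}
\phi E=D-\tfrac1p(\deg D)\m+\div(h)\qquad\text{with $h$ monic,}
\end{equation}
and put $\epsilon_D(Q)=h(W)^{-1}\in\Lb^*$. Adding $\div(r)$ to~$E$ multiplies $h$ by $r/(r\circ\zeta^{-1})$, which is $1$ at~$W$. So $\epsilon_D(Q)$ is well defined. It is Galois-equivariant and multiplicative in the pair $(D,Q)$, and $\epsilon_{\zeta D}(\zeta Q)=\epsilon_D(Q)$.

\begin{lemma}\label{eps}
\begin{enumerate}[\rm(1)]
\item We have $\epsilon_D(Q)^p=U_D(T)$.
\item The map $\epsilon_0$ is an isomorphism $\cP[\phi]\to\mu_p(\Lb)$ extending~$\epsilon$. We denote it by~$\epsilon$ as well.
\item For $R\in J_\m[p]$ and $R'\in J_\m[\phi]$, the Weil pairing of their images in~$J$ is $\{\epsilon(\psi R),\epsilon(R')\}$.
\item If $2p\mid\deg D$ and $Q\in J_\m(\kb)$, then $\chi(\epsilon_D(Q))=(x-T,\gamma y)(D)$.
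\end{enumerate}
\end{lemma}

\begin{proof}
Pushing \eqref{defh} forward to~$\P^1$ shows that the norm of~$h$ to $\kb(x)$ is $1/U_D$. Its value at~$\omega$ is $h(W_\omega)^p$, which gives~(1).

Represent $[W_\omega]$ by $W_\omega-\frac1p\m+\div(r)$, where $r$ is monic, has a simple pole at~$W_\omega$, and is a unit at the other ramification points. Then $h=r/(r\circ\zeta^{-1})$. Since $y$ vanishes to order~$a_\omega$ at~$W_\omega$, the element $\epsilon_0([W_\omega])$ has component $\zeta^{1/a_\omega}$ at~$\omega$ and $1$ elsewhere. So $\epsilon_0$ is surjective, and it is bijective by counting. For $D$ and~$h$ as in~(c) we have $\phi\psi D=\div(h/U_D)$. Hence $\epsilon_0(\psi D)=U_D(T)/h(W)=\epsilon(\psi D)$, which proves~(2).

It follows that $R'=\sum n_\omega[W_\omega]$ with $n_\omega\equiv a_\omega\log_\zeta\epsilon(R')_\omega\pmod p$. As $\epsilon(R')\in M$, we may take $\sum n_\omega=0$. If $R$ is represented by $D$ as in~(c), the Weil pairing is $\prod_\omega\big((x-\omega)(D)/h(W_\omega)\big)^{n_\omega}$. This is~(3).

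For~(4), take $E$ good and put $j=\frac1p\deg D$, which is even. Let $\mathfrak n$ be the fibre above some $x_0\in k\setminus\Omega$. Then $\phi E=D-j\mathfrak n+\div(h')$, where $h'=(x-x_0)^jh$ is $1$ on~$\m$. The map $(x-T,\gamma y)$ sends $\phi E$ to~$(1,1)$ and $j\mathfrak n$ to $\chi(T-x_0)^j$. By~(b), it sends $\div(h')$ to $\chi(T-x_0)^j\chi(h(W))$. The claim follows.
\end{proof}

Given $(\alpha,m)\in\Gamma$, let $X$ be the twist of~$J_\m$ on which $\sigma\in G_k$ acts by $Q\mapsto\sigma Q-\ba_\sigma$. Thus $X(K)$ consists of the $Q\in J_\m(\bar K)$ with $\partial Q=\ba$ on~$G_K$.

\begin{lemma}\label{points}
For each solution $(D,\rho)$ over~$K$ there is a unique $Q$ with $\phi Q=[D]$ and $\epsilon_D(Q)\rho=\theta$, and it lies in $X(K)$. Conversely, let $Q\in X(K)$, and let $D$ be any good $K$-rational divisor with $2p\mid\deg D$ and $[D]=\phi Q$. Then $Q$ comes from a solution $(D,\rho)$. Such a divisor exists with $\deg D=0$.
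\end{lemma}

\begin{proof}
Choose $Q_1\in J_\m(\bar K)$ with $\phi Q_1=[D]$. By Lemma~\ref{eps}(4), the element $\epsilon_D(Q_1)\rho/\theta$ lies in $\ker\chi=M$. So the required $Q$ exists, is unique, and differs from~$Q_1$ by an element of $J_\m[\phi]$. Galois-equivariance gives $\epsilon(\sigma Q-Q)=\sigma\theta/\theta$ for $\sigma\in G_K$. For the converse, $\rho=\theta/\epsilon_D(Q)$ is fixed by~$G_K$, and $(D,\rho)$ is a solution by Lemma~\ref{eps}(4). The last claim is~(a).
\end{proof}

\begin{lemma}\label{unram}
Let $v$ be a good place at which $\alpha$ is a unit. There is a subgroup $\cP_v\subset\cP$, fixed pointwise by inertia, with $\phi^{-1}\cP_v=\cP_v$. It contains a point of $X(k_v)$, and it contains $[D]$ for every $k_v^\nr$-rational divisor~$D$ on whose support $x$ is integral.
\end{lemma}

\begin{proof}
The curve has a smooth model over~$\cO_v$, on which $1/x$ cuts out an \'etale divisor extending~$\m$. So $J_\m$ extends to a semi-abelian scheme. The group $J_\m(\cO_v^\nr)$ is divisible by~$p$, hence by~$\phi$. It contains the classes of $k_v^\nr$-rational divisors of degree zero supported on~$\m$ and on points with integral~$x$.

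Let $\cP_v$ be generated by this group and by the classes of formal sums supported on~$\m$. Then $\cP_v$ is fixed by inertia, is divisible by~$\phi$, and contains the stated classes~$[D]$. In particular it contains the classes $[W_\omega]$, which generate $\cP[\phi]$. So $\phi^{-1}\cP_v=\cP_v$. Finally, $\ba$ is unramified at~$v$, so by Lang's theorem and Hensel's lemma it is the coboundary of a point of $J_\m(\cO_v^\nr)$.
\end{proof}

\begin{proposition}\label{adapted}
The elements with an adapted representative form a subgroup $\Sel_0$ of index $1$ or~$p$ in $\Sel^\phi(J,k)$. The pairing is determined by its values on $\Sel_0\times\Sel^\phi(J,k)$ together with, for $p=2$, the number of places at which $C$ has no rational divisor of degree $g-1$.
\end{proposition}

\begin{proof}
Consider the group of pairs $((\alpha,m),t)$, where $(\alpha,m)\in\Gamma$ and $t$ is an idele of~$k$ such that $(\alpha,m)\iota(t_v)^{-1}$ has a solution over~$k_v$ for every~$v$. It maps onto the Selmer group by (a), (d) and Lemma~\ref{unram}. Let $k_\m=k[Y]/(Y^p-c)$ be the coordinate ring of~$\m$. By class field theory, the pairs for which $t$ is the product of some $t_0\in k^*$ and an idelic norm from~$k_\m$ form a subgroup of index dividing~$p$. Every local norm has the form $h(\m)$, so by~(b) its image under~$\iota$ has a solution. For a pair in this subgroup, $(\alpha,m)\iota(t_0)^{-1}$ is therefore adapted.

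Suppose that the index is~$p$. By antisymmetry, it remains to find $\langle a_0,a_0\rangle$ for one $a_0\notin\Sel_0$. This is zero if $p$ is odd. For $p=2$, the pair $(1,-1)$ corresponds to the cocycle $\sigma\mapsto\sigma W_\omega-W_\omega$. So $a_1=(1,(-1)^{g-1})$ is a Selmer element that maps to the class of $\Pic^{g-1}$ in $\Sha(J)$. By \cite[Cor.~4, Thms.~5 and~11]{PSt}, we have $\langle a_0,a_0\rangle=\langle a_1,a_0\rangle$ for all~$a_0$, and $\langle a_1,a_1\rangle$ is half the stated number of places. Use the first identity if $a_1\in\Sel_0$, and take $a_0=a_1$ otherwise.
\end{proof}

\begin{proposition}\label{lift}
Let $(\alpha,m)$ be adapted, with class~$a$. Suppose that $\tilde\ba\colon G_k\to\cP[\phi^2]$ is a cocycle with $\phi\tilde\ba=\ba$. For each~$v$ choose $Q_v'\in\cP$ with $\phi Q_v'\in X(k_v)$, and let $s_v\in L_v^*$ represent the class of the cocycle $\epsilon(\tilde\ba-\partial Q'_v)$ on~$G_{k_v}$. Then
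\[ \langle a,b\rangle=\sum_v(s_v,\beta)_v \]
for every Selmer element $b$, represented by $(\beta,m')$.
\end{proposition}

\begin{proof}
Let $\bb$ be the cocycle attached to $(\beta,m')$ by~(d). We apply \eqref{defCT} with $n=p$, making the choices in~$J_\m$ and mapping them to~$J$. So let $p\ba'=\ba$ and $pR_v=\phi Q'_v$. Changing $Q'_v$ by an element of $\cP[\phi]$ does not change the class of~$s_v$, so we may assume that $Q'_v=\psi R_v$.

The cochain $\psi\ba'-\tilde\ba$ takes values in $\cP[\phi]$, and its coboundary is $\psi\,\partial\ba'$. By Lemma~\ref{eps}(3) we may therefore take $\be=\epsilon(\psi\ba'-\tilde\ba)\cup\epsilon(\bb)$. The cocycle at~$v$ in \eqref{defCT} becomes
\[ \epsilon(\psi\ba'-\partial Q'_v)\cup\epsilon(\bb)-\be=\epsilon(\tilde\ba-\partial Q'_v)\cup\epsilon(\bb), \]
and its invariant is $(s_v,\beta)_v$.
\end{proof}

\section{A new covering}\label{two}

We start with two facts about a nondegenerate quadratic form~$q$ of rank $2r+1$ over an algebraically closed field of characteristic not~$2$. They belong to the classical theory of pure spinors, but are quickly proved directly. Let $Z$ be the variety of totally isotropic subspaces of dimension~$r$. It is homogeneous under ${\rm SO}(q)$, hence smooth and irreducible. For $\Lambda\in Z$ with basis $(\lambda_i)$, the determinant
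\[ F_\Lambda(w)=\det\big(q(\lambda_i,w_j)\big), \]
where $w=(w_j)$ is a basis of a variable point of~$Z$, is a nonzero section of the Pl\"ucker line bundle.

\begin{lemma}\label{spinor}
\begin{enumerate}[\rm(1)]
\item The divisor of $F_\Lambda$ is divisible by~$2$, and $F_\Lambda/F_{\Lambda'}$ is the square of a rational function for all $\Lambda,\Lambda'$.
\item Let $\tau$ be an involution preserving~$q$, whose $(-1)$-eigenspace has dimension~$e$. Write $\tau^*F_\Lambda/F_\Lambda=G^2$. Then $G\cdot\tau^*G=(-1)^{\lfloor e/2\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ and~$\Lambda'$ are transversal, meaning that $q$ pairs them perfectly. Take dual bases $(\lambda_i)$, $(\lambda_i')$ and a generator $u$ of $(\Lambda+\Lambda')^\perp$. A point of~$Z$ transversal to~$\Lambda'$ has a unique basis $w_j=\lambda_j+\sum_im_{ij}\lambda'_i+t_ju$. Isotropy means that $(m_{ij})=H+\kappa\,tt^{\top}$, with $H$ alternating and $\kappa=-\frac12q(u,u)$. Then $F_{\Lambda'}(w)=1$, and
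\begin{equation}\label{pfaffian}
F_\Lambda(w)=\det(H+\kappa\,tt^\top)=
\begin{cases}\Pf(H)^2&\text{if $r$ is even,}\\
\kappa\,\Pf\left(\begin{smallmatrix}H&t\\-t^\top&0\end{smallmatrix}\right)^2&\text{if $r$ is odd.}\end{cases}
\end{equation}
Since $Z$ is irreducible, any two points of~$Z$ have a common transversal. Both claims in~(1) follow.

The product $G\cdot\tau^*G$ has square~$1$, so it is constant, and by~(1) it does not depend on~$\Lambda$. Let $\Pi\in Z$ be the sum of maximal isotropic subspaces of the two eigenspaces of~$\tau$, and take $\Lambda$ transversal to~$\Pi$. Then $G$ is regular at the fixed point~$\Pi$, and the constant is $G(\Pi)^2=\det(\tau|_\Pi)=(-1)^{\lfloor e/2\rfloor}$.
\end{proof}

For the rest of this section let $p=2$. In the coordinates $u_\omega=u(\omega)$ on~$\Lb$ we have
\[ B_0=\sum_{\omega'}\frac{\alpha(\omega')}{f_0'(\omega')}u_{\omega'}^2,\qquad
q_\omega:=B_1-\omega B_0=\sum_{\omega'}\frac{(\omega'-\omega)\alpha(\omega')}{f_0'(\omega')}u_{\omega'}^2-z_1^2+cz_2^2 .\]
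The $q_\omega$ are the components of~$q$. The radical of~$q_\omega$ is the $u_\omega$-axis, on which $B_0$ does not vanish. We let $\tau\in J_\m[2]$ act on $V\otimes\kb$ by $(u,z_1,z_2)\mapsto(\epsilon(\tau)u,z_1,z_2)$. This preserves $B_0$ and~$B_1$.

\begin{lemma}\label{planes}
The space $\Pi(D,\rho)$ has dimension $g+1$, projects injectively to~$L\otimes K$, and is totally isotropic for $B_0$ and~$B_1$. It depends only on the point $Q\in X$ attached to $(D,\rho)$. This defines a $k$-morphism $\Pi$ from~$X$ to the Grassmannian of~$V$, and $\Pi(Q+\tau)=\tau\Pi(Q)$ for $\tau\in J_\m[2]$.
\end{lemma}

\begin{proof}
The divisor $D+g\m$ has degree~$2g$, so its space of sections has dimension $g+1$. If a section $h$ vanishes at~$W$, then $h/y$ is a section of $D-\m$, so $h=0$.

For any section~$h$, the function $U_D\cdot h\cdot(h\circ\zeta)$ is invariant under~$\zeta$, and its divisor is at least $-2g\m$. So it is a polynomial in~$x$ of degree at most~$2g$. Its coefficient of~$x^{2g}$ is $z_1(h)^2-cz_2(h)^2$, and its value at~$T$ is $\alpha u^2$ with $u=h(W)/\rho$. Hence $\ell(\alpha u^2)=0$ and $\ell(\alpha Tu^2)=z_1(h)^2-cz_2(h)^2$, which is the claimed isotropy.

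Any other solution of degree zero with the same point has the form $(D+\div r,\ \rho/r(W))$, where $r$ is $1$ on~$\m$. The map $h\mapsto h/r$ shows that it gives the same subspace. The solution $(D,\epsilon(\tau)\rho)$ has point $Q+\tau$, and the solution $(\sigma D,\sigma\rho)$ has point $\sigma Q-\ba_\sigma$. So $\Pi$ is equivariant for $J_\m[2]$ and for~$G_k$.

Finally, if $Q$ is represented by a good divisor~$E$, then $(\phi E,\theta)$ is a solution with point~$Q$. Let $\mathcal L$ be the universal line bundle on $C\times J_\m$, trivialized along~$\m$. The bundle $\mathcal L\otimes\zeta^*\mathcal L^{-1}$ is canonically trivial along~$W$. The sections of its twist by~$g\m$ form a vector bundle on~$J_\m$, because $\H^1$ vanishes on each fibre. The map $\Pi$ is given by evaluating these sections along $W$ and~$\m$, so it is a morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtwo}]
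By Lemma~\ref{planes}, no space $\Pi(Q)$ contains the radical of any~$q_\omega$. Since $X$ has points everywhere locally, the nondegenerate quotient of~$q$ has Witt index $g+1$ at every place of every field factor of~$L$. By the Hasse--Minkowski theorem the~$\lambda_i$ exist. Let $F=(F_\omega)_\omega$ be the corresponding determinant.

The rational points of a split orthogonal Grassmannian are Zariski dense, as the chart in the proof of Lemma~\ref{spinor} shows. So we can choose the $\lambda_i$ such that no $F_\omega$ vanishes identically on~$\Pi(X)$. Since $X(k_v)$ is Zariski dense in~$X$, we can then make every $s_v$ invertible. From now on we consider any choices for which the $s_v$ are invertible.

The spaces $\Pi(Q)$ also project to maximal isotropic subspaces for the form $q_\infty(u,t)=\ell(\alpha u^2)+t^2$ on $L\oplus k$. The same argument gives a determinant $F_\infty$ for~$q_\infty$ that is defined over~$k$ and does not vanish identically on~$\Pi(X)$. Evaluating both determinants on a common basis of~$\Pi(Q)$ gives a rational function
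\[ \Phi=F/F_\infty\in(k(X)\otimes L)^* .\]
By Lemma~\ref{spinor}(1), its components $\Phi_\omega$ have divisors divisible by~$2$. So the square roots of~$\Phi$ define an \'etale torsor $Y\to X$ under $\mu_2(\Lb)$, defined over~$k$. Over~$\kb$ it is the fibre product of the double covers $Y_\omega\to J_\m$ given by $\sqrt{\Phi_\omega}$.

We now identify these covers. Over~$\kb$, every \'etale double cover of the semi-abelian variety~$J_\m$ is the pushout of $2\colon J_\m\to J_\m$ along a character of~$J_\m[2]$. Translation by $\tau\in J_\m[2]$ lifts to such a cover, and the square of either lift is the value of the character at~$\tau$.

Suppose that $\epsilon(\tau)$ has $e$ components equal to~$-1$. The number $e$ is even. For~$q_\infty$, the $(-1)$-eigenspace of~$\tau$ has dimension~$e$. For the nondegenerate quotient of~$q_\omega$, it has dimension $e$ if $\epsilon(\tau)_\omega=1$, and dimension $e-1$ otherwise. With $G_\omega$ and $G_\infty$ as in Lemma~\ref{spinor}(2), a lift of~$\tau$ to~$Y_\omega$ multiplies $\sqrt{\Phi_\omega}$ by $G_\omega/G_\infty$. Its square multiplies $\sqrt{\Phi_\omega}$ by
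\[ \frac{G_\omega\cdot\tau^*G_\omega}{G_\infty\cdot\tau^*G_\infty}=\epsilon(\tau)_\omega .\]
So $Y_\omega$ belongs to the character $\tau\mapsto\epsilon(\tau)_\omega$.

Let $\cJ=(J_\m\times\cP[2])/J_\m[2]$. This is an algebraic group over~$k$ whose points form the subgroup $J_\m(\kb)+\cP[2]$ of~$\cP$. We have shown that, over~$\kb$, the torsor $Y\to X$ is isomorphic to $2\colon\cJ\to J_\m$. Fix such an isomorphism. The two resulting actions of $\sigma\in G_k$ on~$\cJ$ differ by an automorphism that commutes with $\cP[2]$ and lies over translation by~$-\ba_\sigma$. As $J_\m$ is connected, this automorphism is itself a translation. So $\sigma$ acts on~$Y$ by $R\mapsto\sigma R-\tilde\ba_\sigma$, where $\tilde\ba$ is a cocycle with values in $\cP[4]$ and $2\tilde\ba=\ba$.

Let $Q_v\in X(k_v)$ be the point of $(D_v,\rho_v)$, and let $2Q_v'=Q_v$. The fibre of~$Y$ above~$Q_v$ has the class of the cocycle $\epsilon(\tilde\ba-\partial Q'_v)$. On the other hand, extend the chosen basis of $\Pi(Q_v)$ to a basis of~$\Pi$ near~$Q_v$. Then $F_\infty$ is a unit times a square in the local ring of $X_{k_v}$ at~$Q_v$, while $F$ has the invertible value~$s_v$. So the class of the fibre is $t_vs_v$ for some $t_v\in k_v^*$. We have $(t_v,\beta)_v=0$, because $N(\beta)$ is a square. The theorem now follows from Proposition~\ref{lift}.
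\end{proof}

\begin{rem}\label{finite}
The term at~$v$ is zero if $v$ is good, $\alpha$ and~$\beta$ are units at~$v$, and at every place above~$v$ the $\lambda_i$ are integral and remain independent modulo the radical after reduction. Indeed, take a basis of the lattice $\Pi(D_v,\rho_v)\cap(\cO_v[T]\oplus\cO_v^2)$. Its reduction is isotropic for~$B_0$, so it also remains independent modulo the radical. Choose a common transversal over the algebraic closure of the residue field and lift it to~$\cO_v^\nr$. Then \eqref{pfaffian} shows that $s_v$ has even valuations.
\end{rem}

\section{`Untwisting' points}\label{odd}

In this section $p$ is odd, so $k$ has no real places. A root $\xi$ of the polynomial~$U$ gives a $k(\xi)$-rational point on the twist $f(\xi)y^p=f(x)$ of~$C$. The conditions on~$U$ say that the twisting character is trivial above~$S$ and unramified elsewhere. Dividing the point by~$\phi^2$ gives a torsor under a twist of $\cP[\phi^2]$, and the solution~$z$ of the norm equation removes the twist.

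\begin{proposition}\label{untwist}
Let $U\in k[x]$ be monic and separable with $\alpha=U(T)\rho^p$, where $\rho\in L^*$, and let $z$ be as in Theorem~\ref{thmodd}(2). There is a cocycle $\tilde\ba\colon G_k\to\cP[\phi^2]$ with $\phi\tilde\ba=\ba$ and the following property. Let $D$ be a $K$-rational divisor consisting of one point above each root of~$U$. Then there is $Q'\in\cP$ with $\phi^2Q'=[D]$ and $\epsilon_D(\phi Q')\rho=\theta$, such that the cocycle $\epsilon(\tilde\ba-\partial Q')$ on~$G_K$ has class $z(\psi D)$.
\end{proposition}

\begin{proof}
Fix a root $\xi$ of~$U$. Consider the triples $(P,Q,\delta)$, where $P\in C(\kb)$ lies above~$\xi$, where $Q\in\cP$ satisfies $\phi^2Q=[P]$, and where $\delta\in\Lb^*$ satisfies $\delta^p=z(\psi P)$. Since $\psi\zeta-\psi=\sum_i\zeta^i-p$, the norm equation gives
\[ z(\psi\zeta P)=z(\psi P)\,(T-\xi)/z(P)^p .\]
By Lemma~\ref{eps}(1) we have $\epsilon_P(\phi Q)^p=T-\xi$. So we can let $\zeta$ and the elements $r\in\cP[\phi]$ act on triples by
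\[ \zeta*(P,Q,\delta)=\Big(\zeta P,\ \zeta Q,\ \delta\,\frac{\epsilon_P(\phi Q)}{z(P)}\Big),\qquad
r*(P,Q,\delta)=\Big(P,\ Q+r,\ \frac{\delta}{\epsilon(r)}\Big). \]
The first operation has order~$p$, again by the norm equation, and it commutes with the second. Let $\cT_\xi$ be the set of orbits. Each orbit contains exactly one triple with prescribed $P$ and~$\delta$, and the value $\epsilon_P(\phi Q)$ is constant on it.

For $R\in\cP[\phi^2]$, let $t_R$ add $R$ to the second entry. From $\zeta R=R-\phi R$ we get
\[ \zeta*t_R(P,Q,\delta)=(-\phi R)*t_R\big(\zeta*(P,Q,\delta)\big). \]
So $t_R$ acts on orbits, and $\cP[\phi^2]$ acts simply transitively on~$\cT_\xi$. An element $\sigma\in G_k$ maps $\cT_\xi$ to~$\cT_{\sigma\xi}$.

Let $\cT$ be the quotient of $\prod_\xi\cT_\xi$ by the tuples $(R_\xi)$ with $\sum R_\xi=0$. It is a torsor under $\cP[\phi^2]$ over~$k$. The expression $\rho\prod_\xi\epsilon_{P_\xi}(\phi Q_\xi)$ defines a Galois-equivariant map from~$\cT$ onto the set of $p$-th roots of~$\alpha$, and translation by~$R$ multiplies it by $\epsilon(\phi R)$. Choose $t\in\cT$ above~$\theta$, and define $\tilde\ba$ by $\sigma t=t+\tilde\ba_\sigma$. Then $\phi\tilde\ba=\ba$.

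Now let $D=\sum_\xi P_\xi$ be $K$-rational. Represent $t$ by triples $(P_\xi,Q_\xi,\delta_\xi)$ with these first entries, and put $Q'=\sum Q_\xi$ and $\delta=\prod\delta_\xi$. Once the $P_\xi$ are fixed, an element of~$\cT$ is determined by such a pair $(Q',\delta)$, and the pairs $(Q',\epsilon(r)\delta)$ and $(Q'+r,\delta)$ give the same element. Each $\sigma\in G_K$ permutes the~$P_\xi$, so $\sigma t$ is given by $(\sigma Q',\sigma\delta)$. Hence
\[ \epsilon\big(\tilde\ba_\sigma-(\sigma Q'-Q')\big)=\sigma\delta/\delta .\]
Since $\delta^p=z(\psi D)$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmodd}]
(1) Let $v\in S$ be finite. Choose a point of $X(k_v)$, and represent its image under~$\phi$ by a good $k_v$-rational divisor $E$ of degree zero. The sections $h$ of $E+\frac np\m$ for which $h/x^{n/p}$ is $1$ on~$\m$ form a nonempty affine space under the sections of a divisor of degree $n-p\geq2g+1$. They give effective divisors $E+\frac np\m+\div(h)$ on $C\setminus\m$ with class~$[E]$. By Riemann--Roch, containing a given point is a condition of codimension one on~$h$, and containing a given divisor of degree two is a condition of codimension two. The divisors $P+\zeta^iP$ form a family of dimension one. So a general $h$ gives a good divisor $E_v$ whose $n$ points have distinct $x$-coordinates. By Lemma~\ref{points} there is a solution $(E_v,\rho_v)$, and in particular $\alpha=U_{E_v}(T)\rho_v^p$.

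The set $S$ contains the infinite places, so $\cO_S$ is dense in the product of the $k_v$ over the finite $v\in S$. Choose $\mu\in\cO_S[T]$ close to $\rho_v^{-1}$ at these places, and put $\rho=\mu^{-1}$. Let $S'$ be the finite set of places outside~$S$ at which $\mu$ is not a unit. Let $U_0\in\cO_S[x]$ be the polynomial of degree less than~$d$ with $U_0(T)=\alpha\mu^p$. We take $U=U_0+f_0H$, with $H\in\cO_S[x]$ monic of degree $n-d\geq d$. Then $U'(T)=U_0'(T)+f_0'(T)H(T)$, and $f_0'(T)$ is a unit outside~$S$. By strong approximation we can therefore choose $H$ so that $U$ is close to $U_{E_v}$ for all finite $v\in S$, and $U'(T)\equiv1$ modulo all $v\in S'$. In particular, $U$ is separable.

For finite $v\in S$, the implicit function theorem gives a $k_v$-rational divisor $D_v$ close to~$E_v$ with $U_{D_v}=U$. The second component of $(x-T,\gamma y)(D_v)\chi(\rho)$ is close to~$m$ and has the same $p$-th power, so it equals~$m$. At a complex place, choose any points above the roots of~$U$, and correct this component by applying a power of~$\zeta$ to one of them.

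Let $v\notin S$, and let $\xi$ be a root of~$U$. If $\xi$ is congruent to no~$\omega$, then $f(\xi)$ is a unit. If $\xi$ is congruent to~$\omega$, then $v\in S'$, so $\xi$ is the only root of~$U$ congruent to~$\omega$. It then lies in~$k_v^\nr$, and $\xi-\omega$ has the same valuation as $U(\omega)=\alpha(\omega)\mu(\omega)^p$. In both cases $f(\xi)$ is a $p$-th power in $k_v^\nr(\xi)$, so $D_v$ exists.

(2) By Hasse's norm theorem, it suffices to show that $\omega-\xi$ is a local norm for the Kummer extension defined by $f(\xi)$, at every place of each field $k(\omega,\xi)$. Above~$S$, the element $f(\xi)$ is a $p$-th power. At any other place the extension is unramified, so the valuation of~$f(\xi)$ is divisible by~$p$. There $\xi$ is integral and congruent to at most one root of~$f$, and the multiplicities are prime to~$p$. So the valuation of $\omega-\xi$ is divisible by~$p$ too, and $\omega-\xi$ is a norm.

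(3) Apply Proposition~\ref{lift} to the cocycle of Proposition~\ref{untwist}, and let $Q'$ be the element that Proposition~\ref{untwist} attaches to~$D_v$. For $v\in S$, Lemma~\ref{points} shows that $\phi Q'\in X(k_v)$. So we may take $Q_v'=Q'$ and $s_v=z(\psi D_v)$. For $v\notin S$, choose $Q'_v$ in the group $\cP_v$ of Lemma~\ref{unram}. That group also contains~$Q'$. Both points are thus fixed by inertia, so $s_v$ and $z(\psi D_v)$ have the same class over~$k_v^\nr$. This means that their valuations agree modulo~$p$.
\end{proof}

\section{Computing the pairing in polynomial time}\label{poly}

In this section $k$ is an arbitrary fixed number field. We say that something can be done \emph{efficiently} if it can be done in probabilistic polynomial time with an oracle for factoring integers. All extensions of~$k$ that occur are required to have bounded degree, but their discriminants are arbitrary. To \emph{kill} a class in $\H^i(\Gal(K/k),\mu_n)$ means to construct a Galois extension $K'\supset K$ of~$k$, of bounded degree, such that the class inflates to zero on $\Gal(K'/k)$. A cochain exhibiting this can then be found by a bounded search.

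We use three known results.
\begin{itemize}
\item An algebra over~$k$ that is given by structure constants and is isomorphic to a matrix algebra of bounded size can be split efficiently~\cite{IRS}.
\item For a finite Galois module~$E$, the group $\H^3(k,E)$ maps isomorphically to the product of the groups $\H^3(k_v,E)$ over the real places \cite[Thm.~I.4.10]{Milne}.
\item If $F$ is a field containing a primitive $p$-th root of unity, then $\H^3(F,\Z/p\Z)$ is generated by the symbols $(u_1,u_2,u_3)$, the cup products of three Kummer classes. This is part of the norm residue theorem~\cite{Voevodsky}.
\end{itemize}
In the next three lemmas, $p$ is a fixed prime and $\mu_p\subset k$. We identify $\mu_p$ with $\Z/p\Z$.

\begin{lemma}\label{Htwo}
A class in $\H^2(\Gal(K/k),\mu_p)$ that vanishes in $\Br(k)$ can be killed efficiently. A soluble norm equation for a cyclic extension of~$k$ of degree~$p$ can be solved efficiently.
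\end{lemma}

\begin{proof}
Split the crossed product algebra of a representing cocycle. Its simple module has dimension one over~$K$, and the standard generators act on it as $b_\sigma\sigma$ with $b_\sigma\in K^*$. The cocycle is then~$\partial b$. By Hilbert's Theorem~90, we find $t\in K^*$ with $b_\sigma^p=\sigma t/t$, and we take $K'=K(t^{1/p})$. The same argument, applied to a cyclic algebra, solves the norm equation.
\end{proof}

The next lemma follows the idea of the algorithm of Bosma and Stevenhagen~\cite{BS} for the $2$-part of a quadratic class group. It allows us to avoid a search for auxiliary primes.

\begin{lemma}\label{slot}
Let $u,u_2,u_3\in k^*$, and suppose that $K=k(u^{1/p})$ has degree~$p$ and splits $(u_2,u_3)\in\Br(k)$. Then one can efficiently find $t\in k^*$ with $(u,t)=(u_2,u_3)$.
\end{lemma}

\begin{proof}
Let $\sigma$ generate $\Gal(K/k)$. Let $S$ consist of the infinite places, the places where one of $p,u,u_2,u_3$ is not a unit, and a fixed set of primes generating the class group of~$k$. Let $\cG$ be the group of pairs $(\mathfrak a,t)$, where $\mathfrak a$ is a fractional ideal of $\cO_{K,S}$ with norm $t\cO_S$, modulo the pairs $((z),\Norm z)$. It is an extension of the class group of $\cO_{K,S}$ by a quotient of $\cO_S^*/\cO_S^{*p}$, so $\log\#\cG$ is polynomially bounded. The element $\sum\sigma^i$ acts trivially, so $\cG$ is a module over $\Z[\sigma]/(\sum\sigma^i)\cong\Z[\zeta]$. We write it additively and put $\pi=1-\sigma$.

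The map $\nu(\mathfrak a,t)=(u,t)$ sends $\cG$ onto the group of Brauer classes that are split by~$K$ and trivial outside~$S$. Its values are computed by Hilbert symbols. Its kernel is~$\pi\cG$, and elements of the kernel can be divided by~$\pi$ efficiently. Indeed, we solve $\Norm z=t$ by Lemma~\ref{Htwo}, and factor the ideal $z^{-1}\mathfrak a$, of norm one, as $\mathfrak b^{1-\sigma}$. Every $\sigma$-invariant ideal is generated by an element of~$k$. So by Hilbert's Theorem~90, the group $\cG[\pi]$ consists of the classes $(1,t)$ with $t\in\cO_S^*$.

Start with the list $x_1,\dots,x_r$ of these classes, for $t$ running through generators of $\cO_S^*/\cO_S^{*p}$, and repeat the following step. By elementary operations, arrange that $\nu(x_1),\dots,\nu(x_j)$ are independent over~$\F_p$ and that $\nu(x_i)=0$ for $i>j$. Then replace each $x_i$ with $i>j$ by some $x_i'$ with $\pi x_i'=x_i$. To keep sizes polynomial, reduce each ideal in its class by lattice reduction, and reduce each $t$ modulo $p$-th powers of $S$-units.

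Let $\cG'\subset\cG''$ be the submodules generated by the list before and after a step. Suppose that $\pi x=\sum c_ix_i\in\cG'$. Applying~$\nu$ shows that $\pi\mid c_i$ for $i\le j$. Hence $\pi x\in\pi\cG''$, and $x\in\cG''+\cG[\pi]=\cG''$. So after at most $\log_p\#\cG$ steps, the list generates the $p$-primary part of~$\cG$. Its image under~$\nu$ then spans the whole image, and linear algebra gives~$t$.
\end{proof}

\begin{lemma}\label{symbol}
A symbol $(u_1,u_2,u_3)$ with $u_i\in k^*$ and $u_3$ totally positive can be killed efficiently.
\end{lemma}

\begin{proof}
By Lemma~\ref{Htwo} we may assume that $(u_2,u_3)\neq0$ in $\Br(k)$. Let $v$ be a place where this class is nonzero. Then $v$ is finite, so $k_v^*/k_v^{*p}$ has order at least~$p^2$, and some norm from $k_v(u_2^{1/p})$ is not a $p$-th power. By solving congruences at these places, we find a norm $u_0$ from $k(u_2^{1/p})$ such that $u=-u_0u_1$ is a $p$-th power at none of them. Then $k(u^{1/p})$ splits $(u_2,u_3)$. Let $t$ be given by Lemma~\ref{slot}. By Lemma~\ref{Htwo} we can kill the three classes
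\[ (u_0,u_2),\qquad (u_2,u_3)-(u,t),\qquad (-u,u). \]
On the Galois group of the compositum of the resulting fields, we have
\[ (u_1,u_2,u_3)=(-u,u_2,u_3)=(-u,u,t)=0. \qedhere \]
\end{proof}

\begin{proposition}\label{Hthree}
Fix $n$. Let $K/k$ be a Galois extension of bounded degree containing~$\mu_n$. A class $\eta\in\H^3(\Gal(K/k),\mu_n)$ that vanishes in $\H^3(k,\mu_n)$ can be killed efficiently.
\end{proposition}

\begin{proof}
Suppose first that $n=p$ is prime. Restriction to a subgroup of index prime to~$p$ is injective on cohomology with coefficients in~$\mu_p$. So we may replace $k$ by $k(\mu_p)$, and take a Galois closure at the end. There are finitely many possibilities for the abstract group $G=\Gal(K/k)$ and the class~$\eta$, so we may fix them.

Let $G$ act on $E=k(X_\sigma:\sigma\in G)$ by permuting the variables, and put $F=E^G$. By the norm residue theorem, the image of~$\eta$ in $\H^3(F,\Z/p\Z)$ is a finite sum of symbols. This identity already holds on the Galois group of some finite Galois extension $E'/F$ that contains $E$ and the $p$-th roots of the entries of the symbols. Spread $E'/F$ out to a finite \'etale Galois cover of a dense open subset $O\subset\mathbb A^G/G$ on which these entries are units. None of this depends on~$K$.

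The conjugates of an element $\kappa\in K$ define a $k$-point of $\mathbb A^G/G$. They are obtained from the coordinates of~$\kappa$ in a $k$-basis of~$K$ by an invertible linear map. So a bounded search gives $\kappa$ for which this point lies in~$O$. The fibre of the cover above it gives a homomorphism $G_k\to\Gal(E'/F)$ that lifts $G_k\to G$. We have thus efficiently found an extension of bounded degree on whose Galois group $\eta$ is a sum of a bounded number of explicit symbols with entries in~$k^*$.

Fix a finite set $\Sigma\subset k^*$ that represents all patterns of signs at the real places. Write each entry as a totally positive element times an element of~$\Sigma$, and expand. The symbols with a totally positive entry are killed by Lemma~\ref{symbol}. What remains is one of finitely many sums of symbols with entries in~$\Sigma$, and it vanishes in $\H^3(k,\mu_p)$. One fixed extension of~$k$ kills all such sums. This settles the case of prime~$n$.

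For general $n$, choose a prime $p\mid n$ and use the sequence $1\to\mu_{n/p}\to\mu_n\to\mu_p\to1$. After we kill the image of~$\eta$ with coefficients in~$\mu_p$, the class $\eta$ comes from a class $\eta'$ with coefficients in $\mu_{n/p}$. The image of~$\eta'$ in $\H^3(k,\mu_{n/p})$ lies in the finite kernel of the map to $\H^3(k,\mu_n)$, and it can be recognized at the real places. Fix cocycles representing the elements of this kernel, and a finite extension on which they become coboundaries in~$\mu_n$. Subtract the appropriate one from~$\eta'$, and conclude by induction on~$n$.
\end{proof}

We can now specify the input of Theorem~\ref{thmpoly}, in the notation of~\eqref{defCT}. The \emph{descent data} of $a$ and~$b$ consist of the following.
\begin{enumerate}[(i)]
\item A Galois extension $K/k$, the modules $A[n^2]$, $A^\vee[n]$ and~$\mu_n$ for $\Gal(K/k)$, the Weil pairing, and the cocycles $\ba$ and~$\bb$ on $\Gal(K/k)$.
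\item A finite set~$S$ of places containing the infinite places, the places dividing~$n$, and the places of bad reduction.
\item For each $v\in S$, a local cocycle $\partial R_v$, given on a decomposition group above~$v$ in some Galois extension of~$k$ containing~$K$.
\end{enumerate}
The degrees of these fields can be bounded in terms of $g$ and~$n$, and we fix such a bound. These data contain everything in~\eqref{defCT} except the global cochain~$\be$.

\begin{proof}[Proof of Theorem~\ref{thmpoly}]
Choose $\ba'$ on $\Gal(K/k)$. The cocycle $\partial\ba'\cup\bb$ takes values in~$\mu_n$, and at each place it is the coboundary of $(\ba'-\partial R_v)\cup\bb$. So it vanishes in $\H^3(k,\mu_n)$. By Proposition~\ref{Hthree} we efficiently find an extension $K'$ of bounded degree and a cochain $\be$ on $\Gal(K'/k)$, with values in~$\mu_n$, such that $\partial\be=\partial\ba'\cup\bb$.

For $v\notin S$, Lang's theorem allows us to take for $\partial R_v$ any unramified cocycle lifting~$\ba$. Such a cocycle is obtained by lifting the value of~$\ba$ at Frobenius. The term at~$v$ in~\eqref{defCT} then vanishes unless $v$ ramifies in~$K'$, and we find the ramified places by factoring.

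It remains to compute polynomially many invariants of explicit local $2$-cocycles. Suppose that $v$ is finite and prime to~$n$ and to the degrees of the fields involved. The cocycle then factors through a quotient of bounded order of the tame Galois group. Its invariant is found by lifting Frobenius and a generator of tame inertia to the corresponding extension by~$\mu_n$, and evaluating the relation between them. The other places belong to a fixed finite set. At each of them, $k_v$ has only finitely many extensions of bounded degree. After embedding our fields in the compositum of these, which is a fixed local field, we read off the invariant from a finite table.
\end{proof}

\end{document}
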